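\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Cor}[Th]{Cororollary}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\vep}{\varepsilon}

\title{On the classification of multiplicative Toeplitz sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Kasjan, Klurman and Lema\'nczyk that the nonzero multiplicative Toeplitz sequences are exactly the Dirichlet characters modified at finitely many primes, and that all of them are regular. The only tool is the Chinese remainder theorem. We also give a short proof of their characterization of generic pretentious functions. It rests on the Tur\'an--Kubilius inequality and needs neither Hal\'asz's theorem nor correlation formulas.
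\end{abstract}

\section*{Introduction}

\subsection{Toeplitz and pretentious multiplicative functions}
In \cite{KKL}, Kasjan, Klurman and Lema\'nczyk described in arithmetic terms several classes of multiplicative functions\footnote{A function $f:\N\to\C$ is {\em multiplicative} if $f(ab)=f(a)f(b)$ whenever $\gcd(a,b)=1$. Unless $f$ vanishes identically, $f(1)=1$.} which are defined by dynamical properties. Two of these classes concern us here.

The first is that of Toeplitz sequences. For $f:\N\to\C$ and $T\in\N$, let
$$Per_T(f):=\{n\in\N\colon f\text{ is constant on }(n+T\Z)\cap\N\}.$$
The sequence $f$ is {\em Toeplitz} if these sets cover $\N$. It is {\em regular} if, in addition, the density of $Per_{m_k}(f)$ tends to~$1$ along a period structure $(m_k)$ of~$f$.\footnote{A {\em period structure} is a chain $m_1|m_2|\ldots$ with $\bigcup_kPer_{m_k}(f)=\N$ whose terms satisfy a minimality condition (they are essential periods), see \cite{Wi}. We prove the convergence for every chain with this covering property, so minimality plays no role below.}

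The second class lies in the set $\cm$ of multiplicative functions with values in the closed unit disc $\U$. A function $f\in\cm$ is {\em pretentious} if
\beq\label{pret}
\sum_p\frac1p\Big(1-{\rm Re}\big(f(p)\ov{\chi(p)}p^{-it}\big)\Big)<+\infty
\eeq
for some Dirichlet character $\chi$ and $t\in\R$ (throughout, $p$ denotes a prime). The Furstenberg systems\footnote{Extend $f$ arbitrarily to a point of $\U^{\Z}$, and let $S$ be the left shift. The {\em Furstenberg systems} of $f$ are given by the weak$^\ast$ limit points of $\frac1N\sum_{n\leq N}\delta_{S^nf}$. If there is only one limit point, $f$ is {\em generic}.} of pretentious functions were described in \cite{FLR}, and \cite{KKL} determines when there is only one of them.

\subsection{Aim of the paper}
Our main aim is a short proof of the classification in the Toeplitz case. We then use it to simplify the proof of the second classification as well.

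\subsubsection{Toeplitz sequences and Dirichlet characters}

\begin{Th}[\cite{KKL}]\label{t:main}
For a nonzero multiplicative function $f:\N\to\C$, the following are equivalent:\\
(a) $f$ is Toeplitz;\\
(b) for some Dirichlet character $\chi$ and some finite set $F$ of primes, $f(n)=\chi(n)$ whenever $n$ has no prime factor in $F$.

Furthermore, all multiplicative Toeplitz sequences are regular.
\end{Th}

The proof in \cite{KKL} goes through seven lemmas. It shows first that $f$ is periodic on the integers coprime to a period of the position~1, and then that it is completely multiplicative there, each time using Dirichlet's theorem on primes in progressions to find a suitable coprime integer. It also studies the primes dividing a period structure and the minimal period of the position~1. The same two steps, again with Dirichlet's theorem, appear in the recent work of Bujold and Taylor-Daoust on a functional equation (Propositions~1 and~2 in \cite{BT}).\footnote{The underlying fact, that a multiplicative function equal to~1 on the class $1$ mod $m$ is a character on the integers coprime to $m$, is older, and we claim no novelty for it; cf.\ Lemma~19.3 in \cite{El2}. We quote this reference from memory and have not compared its proof with ours.}

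We obtain periodicity and complete multiplicativity together from the one-line identity~\eqref{key}, and no analysis of essential or minimal periods is needed. The device of multiplying by a coprime inverse modulo $m$ is common to \cite{KKL}, \cite{BT} and our proof. The easy implication (b)$\Rightarrow$(a) and the count of non-periodic positions follow \cite{KKL}. We also include the passage from this count to an arbitrary period structure, which is stated there without proof; our argument for it is a variant of Lemma~1.2 in \cite{KKL}.

\subsubsection{Generic pretentious functions}

\begin{Th}[\cite{KKL}]\label{t:gen}
Let $f\in\cm$ satisfy~\eqref{pret}. The following are equivalent:\\
(i) $f$ is generic;\\
(ii) $t=0$ and $\sum_p\frac1p\big(1-f(p)\ov{\chi(p)}\big)$ is convergent;\\
(iii) $f$ is RAP.\footnote{Set $\|g\|_B:=\limsup_{N\to\infty}\frac1N\sum_{n\leq N}|g(n)|$. A sequence is {\em Besicovitch rationally almost periodic} (RAP) if it is a $\|\cdot\|_B$-limit of periodic sequences. A bounded regular Toeplitz sequence $g$ is RAP, as it is approximated by the periodic sequences $g\cdot\mathbf{1}_{Per_T(g)}$.}

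When they hold, the Furstenberg system of $f$ is an ergodic odometer.\footnote{That is, it is isomorphic to the rotation by~1 on an inverse limit of finite cyclic groups, with Haar measure. The limit may be finite.}
\end{Th}

In \cite{KKL}, the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) are drawn from earlier work, notably \cite{DD} and \cite{BKLR}. For (i)$\Rightarrow$(ii), Hal\'asz's theorem is applied to $f^{\phi(q)}$ and $f^{2\phi(q)}$, where $q$ is the modulus of $\chi$, and gives $t=0$. The convergence of the series is then deduced from the structure theory of \cite{FLR}, a spectral argument and the correlation formulas of \cite{Kl}.

We borrow the choice of these two powers, and observe that the mean of one of them already yields all of~(ii). Both directions then follow from one approximation, Lemma~\ref{l:appr}. Its proof is in the manner of R\'enyi's proof of Delange's theorem \cite{Re}, and decompositions of this kind are also used in \cite{FLR}.

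\section{Toeplitz sequences -- proof of Theorem~\ref{t:main}}

{\bf (a)$\Rightarrow$(b).} Take $m$ with $1\in Per_m(f)$, so that $f(n)=1$ for all $n\equiv1\pmod m$. Let $a,b,c\in\N$ be coprime to $m$, with $c\equiv ab\pmod m$. By the Chinese remainder theorem, choose first $x\in\N$ and then $y\in\N$ such that
\begin{align*}
ax&\equiv1\pmod m, & x&\equiv1\pmod{abc},\\
by&\equiv1\pmod m, & y&\equiv1\pmod{abcx}.
\end{align*}
Each of the products $ax$, $by$, $cxy$ is congruent to $1$ modulo $m$ and has pairwise coprime factors. Hence
\beq\label{key}
f(c)=f(c)f(ax)f(by)=f(a)f(b)f(cxy)=f(a)f(b).
\eeq
The case $b=1$ shows that $f$ induces a function on $(\Z/m\Z)^\ast$. By~\eqref{key} and $f(1)=1$, this function is a character. So (b) holds, with $F$ the set of prime divisors of~$m$.

\medskip\noindent
{\bf (b)$\Rightarrow$(a).} Let $m$ be a common multiple of the modulus of $\chi$ and the primes in~$F$. Write $n=du$, where all prime factors of $d$ divide $m$ and $\gcd(u,m)=1$. Every positive $n'\equiv n\pmod{dm}$ equals $du'$ with $u'\equiv u\pmod m$, so
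$$f(n')=f(d)\chi(u')=f(d)\chi(u)=f(n).$$
Thus $n\in Per_{dm}(f)$.

\medskip\noindent
{\bf Regularity.} The zero sequence is regular, so we may assume (b) and keep the notation just introduced. Let $r\geq1$. Unless $p^r|n$ for some $p|m$, we have $dm|m^r$ and hence $n\in Per_{m^r}(f)$. So $Per_{m^r}(f)$ has density at least $1-\sum_{p|m}p^{-r}$, which tends to~$1$ as $r\to\infty$.

Now let $m_1|m_2|\ldots$ be any chain with $\bigcup_kPer_{m_k}(f)=\N$. The sets $Per_{m_k}(f)$ increase, so it suffices to show that each $Per_T(f)$ lies in one of them. Choose $k$ with $\gcd(T,m_k)$ maximal. Let $n\in Per_T(f)$ and $n'\equiv n\pmod{m_k}$, and take $j\geq k$ with $n'\in Per_{m_j}(f)$. Since $\gcd(T,m_j)=\gcd(T,m_k)$ divides $n-n'$, the classes $n$ mod $T$ and $n'$ mod $m_j$ meet in $\N$. As $f$ is constant on each of them, $f(n')=f(n)$. Thus $n\in Per_{m_k}(f)$, and Theorem~\ref{t:main} is proved.\qed

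\section{Generic pretentious functions -- proof of Theorem~\ref{t:gen}}

\subsection{Approximation by Toeplitz sequences}
We use the Tur\'an--Kubilius inequality (see Chapter~4 in \cite{El1}): there is an absolute constant $C$ such that, for all real numbers $b_p$ and all $N\geq1$,
\beq\label{TK}
\frac1N\sum_{n\leq N}\Big|\sum_{p|n}b_p-\sum_{p\leq N}\frac{b_p}p\Big|^2\leq C\sum_{p\leq N}\frac{b_p^2}p.
\eeq

Let $f\in\cm$ satisfy~\eqref{pret}, let $q$ be the modulus of $\chi$, and put $h(n):=f(n)n^{-it}$. Define real numbers $\delta_p$, $a_p$ and $A(N)$ by
$$z_p:=h(p)\ov{\chi(p)}=1-\delta_p+ia_p,\qquad A(N):=\sum_{p\leq N}\frac{a_p}p.$$
From $|z_p|\leq1$ and~\eqref{pret}, we get
\beq\label{small}
a_p^2\leq|z_p-1|^2\leq2\delta_p,\qquad\sum_p\frac{\delta_p}p<+\infty.
\eeq
In particular, (ii) says exactly that $t=0$ and $A(N)$ converges.

For an integer $y\geq q$, define $h_y\in\cm$ by $h_y(p^j):=h(p^j)$ for $p\leq y$ and $h_y(p^j):=\chi(p^j)$ for $p>y$. By Theorem~\ref{t:main}, $h_y$ is a regular Toeplitz sequence, so it is RAP.

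\begin{Lemma}\label{l:appr}
There are numbers $\vep_y$, tending to $0$ as $y\to\infty$, such that for all $N\geq y$,
$$\frac1N\sum_{n\leq N}\big|h(n)-e^{i(A(N)-A(y))}h_y(n)\big|\leq\vep_y.$$
\end{Lemma}
\begin{proof}
At most $N/y$ integers $n\leq N$ are divisible by the square of a prime $p>y$. For all other $n$, we have $h(n)=h_y(n)\prod_{p|n,\,p>y}z_p$. Since $|z_p-e^{ia_p}|\leq\delta_p+a_p^2/2\leq2\delta_p$ and all factors lie in $\U$,
$$\Big|\prod_{p|n,\,p>y}z_p-e^{i(A(N)-A(y))}\Big|\leq2\sum_{p|n,\,p>y}\delta_p+\Big|\sum_{p|n,\,p>y}a_p-\sum_{y<p\leq N}\frac{a_p}p\Big|.$$
Put $\eta_y:=\sum_{p>y}\delta_p/p$ and average over $n\leq N$. The first term on the right contributes at most $2\eta_y$. By the Cauchy--Schwarz inequality, \eqref{TK} and~\eqref{small}, the second contributes at most $(2C\eta_y)^{1/2}$. So we can take $\vep_y:=2/y+2\eta_y+(2C\eta_y)^{1/2}$.
\end{proof}

\subsection{The three implications}
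We write $M(g):=\lim_{N\to\infty}\frac1N\sum_{n\leq N}g(n)$ when the limit exists.

\medskip\noindent
{\bf (ii)$\Rightarrow$(iii).} Here $f=h$ and $A(N)$ has a limit $\alpha$. By Lemma~\ref{l:appr}, $\|f-e^{i(\alpha-A(y))}h_y\|_B\leq\vep_y$. Since each $h_y$ is RAP, so is $f$.

\medskip\noindent
{\bf (iii)$\Rightarrow$(i), and the odometer.} This argument is standard, cf.\ \cite{BKLR}. Take periodic $P_j$ with $\|f-P_j\|_B\to0$. Projecting their values onto $\U$, we may assume that $|P_j|\leq1$. Let $\lambda$ be Haar measure on $\widehat{\Z}=\varprojlim\Z/n\Z$. A periodic sequence extends continuously to $\widehat{\Z}$, and its mean is the integral of the extension. Hence $(P_j)$ is a Cauchy sequence in $L^1(\lambda)$, with a limit $G:\widehat{\Z}\to\U$. For every Lipschitz function $\Phi$ on $\U^{2r+1}$,
$$\frac1N\sum_{n\leq N}\Phi\big((f(n+s))_{|s|\leq r}\big)\longrightarrow\int\Phi\big((G(x+s))_{|s|\leq r}\big)\,d\lambda(x).$$
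Indeed, this holds with $P_j$ in place of both $f$ and $G$, and the error of this replacement is $O_\Phi(\|f-P_j\|_B+\|G-P_j\|_{L^1})$ in the limit. Such functions of finitely many coordinates are dense in $C(\U^{\Z})$, so $f$ is generic for the image of $\lambda$ under $x\mapsto(G(x+s))_{s\in\Z}$.

The Furstenberg system is therefore a factor of the rotation by~1 on $\widehat{\Z}$. So it is ergodic and has discrete spectrum consisting of roots of unity. By the Halmos--von Neumann theorem (ergodic systems with discrete spectrum are determined by their eigenvalues, see Chapter~3 in \cite{Wa}), it is an odometer.

\medskip\noindent
{\bf (i)$\Rightarrow$(ii).} Choose $k\in\{\phi(q),2\phi(q)\}$ with $h(2)^k\neq-1$. Since $f$ is generic, $M(f^k)$ exists.

We first bound the means of $h_y^k$ away from zero. As $\chi(p)^k=1$ for $p>q$, the value $h_y(n)^k$ depends only on the exponents $j_p$ of the primes $p\leq y$ in $n$. The integers with prescribed exponents have density $\prod_{p\leq y}(1-1/p)p^{-j_p}$, and these densities sum to~1. Therefore
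$$M(h_y^k)=\prod_{p\leq y}\mu_p,\qquad\text{where }\ \mu_p:=\Big(1-\frac1p\Big)\sum_{j\geq0}\frac{h(p^j)^k}{p^j}.$$
We have $1\geq{\rm Re}\,\mu_p\geq1-2/p$, and the last inequality is strict for $p=2$ by the choice of $k$. So ${\rm Re}\,\mu_p>0$ for all $p$. For $p>q$, \eqref{small} gives $h(p)^k=z_p^k=1+k(z_p-1)+O_k(\delta_p)$, whence $1-{\rm Re}\,\mu_p=O_k(\delta_p/p+1/p^2)$. This is summable, so for all $y\geq q$,
$$|M(h_y^k)|\geq L:=\prod_p{\rm Re}\,\mu_p>0.$$

By partial summation, for fixed $y$,
$$\frac1N\sum_{n\leq N}n^{ikt}h_y(n)^k=\frac{M(h_y^k)}{1+ikt}N^{ikt}+o(1).$$
Put $\theta(N):=t\log N+A(N)$ and $c_y:=e^{-ikA(y)}M(h_y^k)/(1+ikt)$. Since $f(n)^k=n^{ikt}h(n)^k$ and $|u^k-v^k|\leq k|u-v|$ on $\U$, Lemma~\ref{l:appr} yields
$$\limsup_{N\to\infty}\big|M(f^k)-c_ye^{ik\theta(N)}\big|\leq k\vep_y.$$
Here $|c_y|\geq L/|1+ikt|$ and $\vep_y\to0$, so $e^{ik\theta(N)}$ is a Cauchy sequence. Thus the distance from $\theta(N)$ to a fixed coset of $\frac{2\pi}k\Z$ tends to~$0$. As $\theta(N+1)-\theta(N)\to0$, the nearest point of this coset is eventually constant, and $\theta(N)$ converges. Finally, $A(N)=O(\sqrt{\log N})$ by~\eqref{small} and the Cauchy--Schwarz inequality. This forces $t=0$, and then $A(N)=\theta(N)$ converges. Theorem~\ref{t:gen} is proved.\qed

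\begin{Remark}
The last implication used only the existence of $M(f^k)$. Hence a pretentious $f\in\cm$ is generic if and only if the two means $M(f^{\phi(q)})$ and $M(f^{2\phi(q)})$ exist.
\end{Remark}

\end{document}
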